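\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\def\G{\mathcal{G}}
\def\A{\mathcal{A}}
\def\F{\mathcal{F}}
\def\Sel{\mathcal{S}}
\def\Pol{\mathcal{P}}
\def\OPT{\mathrm{opt}}

\title{A Constant-Factor Approximation for Connected Facility Location with Hard Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In connected facility location (ConFL), we open facilities, assign clients to them, and join the open facilities by a backbone tree that costs $M$ per unit of length. Constant-factor approximations have long been known when facilities are uncapacitated. With hard capacities, earlier algorithms either overload facilities or have a ratio that grows with $M$. We give a deterministic constant-factor approximation on general metrics that respects arbitrary hard capacities, for every $M$. The result holds even when one set of facilities and one backbone must serve any number of demand scenarios. It also yields constant-factor approximations for fault-tolerant ConFL and, under natural assumptions on the cables and vehicles, for buy-at-bulk ConFL and two-echelon location routing with hard capacities.
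\end{abstract}

\section{Introduction}\label{sec:intro}
Many networks have two tiers. Clients attach to concentrators, and the concentrators communicate over a backbone that is far more expensive per unit of length than an access link. Connected facility location (ConFL) is the standard model for designing both tiers together \citep{KM00,GKKRY01}. It has been approximated within a constant factor since its introduction, and \citet{GR11} reached the ratio $3.19$.

These algorithms allow a facility to serve any amount of demand. A real concentrator has a fixed number of ports, and a site may have room for only one device. The resulting capacitated problem arises in the planning of fiber access networks, where it is solved by integer programming \citep{LR11,GGL13}. The network is also built once and then used under many traffic patterns, so we allow several demand vectors.

An instance of the ConFL with hard capacities (H-ConFL) consists of a complete graph $(V,E)$ with metric edge costs $c:E\to\mathbb{Q}_{\ge0}$, a root $o\in V$, a backbone price $M\in\mathbb{Q}_{\ge0}$, a set $U\subseteq V$ of facilities, and a list $\Omega$ of scenarios. Facility $i$ has opening cost $\phi_i\in\mathbb{Q}_{\ge0}$ and capacity $b_i\in\mathbb{N}^+$. Scenario $\omega$ has weight $w_\omega\in\mathbb{Q}_{\ge0}$ and gives each client $s\in V$ a demand $d^\omega_s\in\mathbb{Z}_{\ge0}$. A solution chooses a set $P\subseteq U$ of open facilities and a tree $T$ containing $P\cup\{o\}$. In each scenario, it assigns $X^\omega_{is}\in\mathbb{Z}_{\ge0}$ units from client $s$ to facility $i\in P$, so that all demand is assigned and facility $i$ receives at most $b_i$ units. The cost to be minimized is
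\begin{equation}\label{eq:objective}
 \sum_{i\in P}\phi_i+M\sum_{e\in T}c_e+\sum_{\omega\in\Omega}w_\omega\sum_{i,s}c(s,i)X^\omega_{is}.
\end{equation}
The classical capacitated ConFL has one scenario of weight one and unit demands, in which case no client is split. The unrooted version reduces to ours by trying each facility as the root.

Approximation algorithms have so far relaxed the problem in one of three ways. \citet{CC09} allow several copies of a facility to open at one site. \citet{FRS16} assume uniform capacities and exceed them by a constant factor. \citet{DG21} combine a capacitated solution with a connected one; a combination of this kind pays for the link to a facility from the assignment cost of its clients, so its ratio grows with $M$. As far as we know, it has remained open whether a ratio independent of $M$ can be achieved without violating capacities, even for one scenario.

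A small example shows the difficulty. Put $k$ units of demand at the root, let every facility have capacity one and no opening cost, and let $M$ be large. This is the rooted $k$-MST problem. A capacitated facility location algorithm opens the $k$ facilities nearest to the root, and connecting them can cost $\Omega(k)$ times the optimum. Capacity and connectivity must therefore be bought together.

The same issue appears in the following three problems.
\begin{enumerate}
\item In the fault-tolerant ConFL, each client must be assigned to a prescribed number of distinct open facilities. Without the backbone, this is fault-tolerant facility location, which has constant-factor approximations \citep{GMM03}.
\item In the buy-at-bulk ConFL, clients reach the facilities through shared cables of several types. Constant-factor approximations are known for uncapacitated facilities \citep{BR16,FRSS19}.
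\item In two-echelon location routing, large vehicles bring goods from a depot to capacitated satellites, and small vehicles deliver them from there. It is a basic model of city logistics and has been studied mainly by exact and heuristic methods \citep{CHC12,CGS15}.
\end{enumerate}
Section~\ref{sec:applications} gives the precise definitions.

\subsection{Our Results}
We give a deterministic polynomial-time $\Gamma$-approximation for the H-ConFL with $\Gamma=20608$ (Theorem~\ref{thm:main}). The ratio does not depend on $M$, the capacities, or the number of scenarios; we have preferred short proofs to a small constant. The assignment cost is bounded separately in each scenario, so the same ratio holds when the sum over scenarios in \eqref{eq:objective} is replaced by a maximum.

We also obtain constant-factor approximations for the three problems above, with hard capacities and split demands in the last two. For the buy-at-bulk ConFL, we assume that no access cable is more expensive than the backbone. For two-echelon location routing, we assume that a large vehicle costs at least as much as a small one but no more per unit of capacity, and that every satellite can fill a small vehicle.

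The algorithm either rounds a fractional point or cuts it off. Two constructions drive the rounding. The first partitions the facilities into groups whose diameter is bounded by their distance from a cheap core tree. Each group can then be attached to the core separately, so the backbone cost becomes a sum of opening costs. The second selects groups without looking at the demands, in such a way that every fractional assignment can be redirected to them.

It matters that the capacities are the same in all scenarios. If they may vary, take scenarios of weight zero with one unit of demand, each giving positive capacity to its own subset of the facilities. This is the group Steiner tree problem, which contains set cover and has no constant-factor approximation unless $\mathrm{P}=\mathrm{NP}$.

\subsection{Related Work}
\paragraph{Connected facility location.}
After the first constant ratio of \citet{KM00}, \citet{GKKRY01} obtained $10.66$ by LP rounding, \citet{SK04} obtained $8.55$ by a primal--dual method, and \citet{EGRS10} obtained $4$ by random sampling. Our core tree is built by the filtering technique of \citet{GKKRY01}.

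\paragraph{Hard capacities.}
Without a backbone and with one scenario, local search gives constant ratios \citep{PTW01,BGG12}. \citet{ASS17} gave the first LP-based constant ratio. They open the facilities with large fractional value, assign part of the demand to them, and round the remainder with a bicriteria algorithm.

The closest work in technique is that of \citet{ZX26} on capacitated-cable facility location with hard capacities, which has one demand vector and no backbone. Section~\ref{sec:residual} uses their version of the partial assignment of \citet{ASS17}, including the device of returning demand to clients. They also group small facilities greedily, until each group has the capacity of one cable. Our groups are instead determined by distance from the core, and they absorb opening costs. Two of their lemmas are used in Section~\ref{sec:applications}.

\paragraph{Scenarios and priorities.}
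Constant ratios for stochastic facility location without hard capacities were given by \citet{RS06} and \citet{SS06}. Our selection step treats capacities as priorities, in the sense of priority facility location \citep{RS04}. Its repeated sampling is in the spirit of the quasi-uniform sampling of \citet{V10} and \citet{CGKS12}.

\section{Preliminaries}\label{sec:prelim}
All numbers are encoded in binary. We assume that the total capacity is at least the total demand of each scenario, since otherwise there is no solution. Once $P$ is fixed, each scenario is a minimum-cost flow problem with integer data. Hence a fractional assignment can always be replaced by an integral one of no greater cost.

We write $B(v,R)=\{u\in V:c(v,u)\le R\}$, and $\partial W$ for the set of edges leaving $W\subseteq V$. For a vector $f$ and a set $S$, let $f(S)$ be the sum of $f$ over $S$. For $y\in\mathbb{R}^U$, $z\in\mathbb{R}^E$, and an assignment $X$, define
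\[
 c(z)=\sum_ec_ez_e,\qquad N(y,z)=\sum_i\phi_iy_i+Mc(z),\qquad \ell(X)=\sum_{i,s}c(s,i)X_{is}.
\]
We identify a solution with the point $(y,z,(X^\omega)_\omega)$, where $y$ and $z$ are the incidence vectors of $P$ and $T$, and call $N(y,z)$ its \emph{network cost}. Let $\Pol$ be the convex hull of all solutions. A \emph{candidate} is any nonnegative rational point of the same dimension. To \emph{cut off} a candidate is to return an inequality of polynomial size that it violates and that holds on $\Pol$.

We use the ellipsoid method in the following standard form \citep{GLS93}.

\begin{lemma}[Round or cut]\label{lem:ellipsoid}
Let $\mathcal{Q}$ be a rational polytope whose dimension and facet complexity have known polynomial bounds. Suppose that a polynomial-time procedure, given a rational point, either reports success or separates the point from $\mathcal{Q}$. Then in polynomial time we can either make the procedure report success or conclude that $\mathcal{Q}$ is empty.
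\end{lemma}

The vertices of $\Pol$ are integer points of polynomial encoding length, so its facet complexity is polynomial. In Sections~\ref{sec:groups} and~\ref{sec:selection}, we fix a candidate $(y,z,(X^\omega)_\omega)$ and set
\[
 \theta=\frac1{256},\qquad I=\{i\in U:y_i\ge\theta\}.
\]
All facilities in $I$ will be opened.

\section{From Backbone Costs to Opening Costs}\label{sec:groups}
We first build a tree that reaches $I$ and passes near the clients of every scenario. We then partition $U\setminus I$ into groups that can be attached to this tree independently.

\subsection{The Core}
\begin{lemma}[Core]\label{lem:core}
In polynomial time, we can either cut off the candidate or find a set $K\ni o$ and a tree $T_0$ spanning $K$ with $c(T_0)\le4c(z)/\theta$, such that the distances $a(v)=\min_{u\in K}c(v,u)$ satisfy $a(i)=0$ for all $i\in I$ and
\begin{equation}\label{eq:core}
 \sum_sd^\omega_sa(s)\le5\ell(X^\omega)\qquad(\omega\in\Omega).
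\end{equation}
\end{lemma}
\begin{proof}
Call a set $Z$ \emph{linked} if $z(\partial W)\ge\theta$ whenever $Z\subseteq W\subseteq V\setminus\{o\}$. This can be tested by a minimum cut, and every set containing $o$ is linked. Let $\rho_v$ be the least $R\ge0$ for which $B(v,R)$ is linked. If $\rho_v>0$, we find a set $W_v\not\ni o$ with $z(\partial W_v)<\theta$ that contains every node at distance less than $\rho_v$ from $v$.

\paragraph{The inequalities.}
With $\rho_v$ and $W_v$ fixed, consider
\begin{align}
 y_i&\le z(\partial W_i) &&(i\in U,\ \rho_i>0),\label{eq:cut-open}\\
 \ell(X^\omega)&\ge\sum_{s:\rho_s>0}d^\omega_s\rho_s\bigl(1-z(\partial W_s)\bigr) &&(\omega\in\Omega).\label{eq:cut-assign}
\end{align}
If the tree of a solution has no edge in $\partial W_v$, then no facility in $W_v$ is open, and each unit of demand at $v$ travels at least $\rho_v$. So both families hold on $\Pol$. If the candidate violates one of these inequalities, we return it. Otherwise, $\rho_i=0$ for all $i\in I$, and $\sum_sd^\omega_s\rho_s\le\ell(X^\omega)/(1-\theta)$ for all $\omega$.

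\paragraph{The tree.}
Start with $K=\{o\}$ and scan the other nodes in nondecreasing order of $\rho_v$. Add $v$ if its distance to every current member of $K$ exceeds $4\rho_v$. At the end, $a(v)\le4\rho_v$ for all $v$. This gives $a(i)=0$ on $I$, and it gives \eqref{eq:core} since $4/(1-\theta)\le5$.

Distinct $u,v\in K$ satisfy $c(u,v)>4\max\{\rho_u,\rho_v\}$. The balls $B(u,\rho_u)$ and $B(v,\rho_v)$ are therefore disjoint and at distance at least $c(u,v)/2$. Contract each such ball into a terminal. Since the balls are linked, $z/\theta$ is feasible for the cut relaxation of the Steiner tree problem on these terminals. By \citet{GB93}, a minimum spanning tree of the terminals under shortest-path distances costs at most twice the value of this relaxation, and hence at most $2c(z)/\theta$. Split its paths at intermediate terminals, and replace each resulting path by the edge between the centers of its two balls. This at most doubles the cost and connects $K$. We take $T_0$ to be a minimum spanning tree of $K$.
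\end{proof}

By the triangle inequality, $|a(u)-a(v)|\le c(u,v)$ for all $u,v\in V$.

\subsection{Grouping Facilities by Scale}
For $i\in U\setminus I$ with $a(i)>0$, the \emph{scale} of $i$ is the number $r\in\{2^j:j\in\mathbb{Z}\}$ with $r\le a(i)<2r$. Such a facility is \emph{light} if $\phi_i<Mr$. Every facility $i\in U\setminus I$ that is not light, including those with $a(i)=0$, forms a group $g=\{i\}$ with \emph{price} $\kappa_g=\phi_i+Ma(i)\le3\phi_i$.

Light facilities exist only if $M>0$. On them we use the metric
\[
 c'(i,j)=c(i,j)+\frac{\phi_i+\phi_j}{M}\qquad(i\ne j).
\]
An \emph{$r$-chain} is a nonempty set of light facilities of scale $r$ that can be ordered into a path of $c'$-length at most $r$. Nonempty subsets of an $r$-chain are $r$-chains. Finding an $r$-chain of maximum total capacity is an orienteering problem, and we can approximate it within a factor of $3$. Indeed, round the capacities down to multiples of $b_{\max}/(10|U|)$, where $b_{\max}$ is the largest capacity available. This loses at most a tenth of the optimum. Then represent each facility by co-located unit copies and apply the $(2+\varepsilon)$-approximation of \citet{CKP12} for all choices of endpoints.

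For each scale $r$, we repeatedly apply this algorithm to the ungrouped light facilities of that scale. Each chain found becomes a group $g$ of price $\kappa_g=3Mr$. Let $\G$ be the resulting partition of $U\setminus I$. Write $b_g=b(g)$, and fix a member $p_g\in g$ as the \emph{location} of $g$.

Every group $g$ can be opened and connected to $K$ at cost at most $\kappa_g$. For a light group, the opening costs and the path together cost at most $Mr$, and an edge to $K$ costs less than $2Mr$. Moreover, an $r$-chain has diameter at most $r$, so
\begin{equation}\label{eq:diameter}
 c(p_g,i)\le a(p_g)\qquad(g\in\G,\ i\in g).
\end{equation}

The next lemma shows that any solution can be imitated fractionally by the groups.

\begin{lemma}[Groups]\label{lem:groups}
Let $P\subseteq U$, and let $T$ be a tree containing $P\cup\{o\}$. There exist $\mu\in\mathbb{R}^{\G}_{\ge0}$ and, for each $i\in P\setminus I$, a probability distribution $(q_{ig})_{g\in\G}$ such that
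\begin{enumerate}
\item[(i)] $q_{ig}\le\mu_g$ for all $i$ and $g$;
\item[(ii)] $\sum_iq_{ig}b_i\le\min\{6b_g\mu_g,\ 2b(g\cap P)\}$ for all $g$;
\item[(iii)] $c(i,p_g)\le2a(i)$ whenever $q_{ig}>0$;
\item[(iv)] $\sum_g\kappa_g\mu_g\le24\bigl(\phi(P)+Mc(T)\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $i\in P\setminus I$ is not light, set $q_{i\{i\}}=\mu_{\{i\}}=1$. This satisfies (i)--(iii) and contributes at most $3\phi_i$ to (iv). The other groups that are not light get $\mu_g=0$. Let $P'$ be the set of light facilities in $P$.

\paragraph{Cutting the tree into chains.}
For each $i\in P'$, attach to $T$ a pendant edge of length $\phi_i/M$ at $i$. Walk around the enlarged tree, starting and ending at $o$. The walk has length $\Lambda=2c(T)+2\phi(P')/M$. Let $t_i$ be the time at which it reaches the tip of the pendant edge of $i$. Then $|t_i-t_j|\ge c'(i,j)$ for $i\ne j$, and $\Lambda-t_i\ge c(i,o)\ge a(i)$.

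For each scale $r$, partition the facilities of $P'$ of that scale as follows. Take the remaining facility $i$ with least $t_i$ as a \emph{leader}, and remove all remaining $j$ with $t_j\le t_i+r$. The removed set $S$ is an $r$-chain. Put $r_S=r$, and associate with $S$ the interval $[t_i,t_i+r/2]\subseteq[0,\Lambda]$.

Intervals of the same scale are disjoint. Suppose that intervals of scales $r<r'$, with leaders $i$ and $i'$, intersect. Then $c(i,i')\le r'/2$, so
\[
 r'\le a(i')\le a(i)+\frac{r'}2<2r+\frac{r'}2 .
\]
Thus $r'<4r$, which means $r'=2r$. Every time is therefore covered by at most two intervals, and
\begin{equation}\label{eq:chains}
 \sum_Sr_S\le4\Lambda .
\end{equation}

\paragraph{Mapping chains to groups.}
Fix one of these chains $S$. Call a light group of scale $r_S$ \emph{early} if, just before it was formed, more than half of the capacity of $S$ was ungrouped. The ungrouped part of $S$ was then a feasible chain, so each early group has $b_g\ge b(S)/6$. Together, the early groups contain at least half of the capacity of $S$.

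Let $q_S$ be the distribution on the early groups that is proportional to $b(S\cap g)$. Then
\[
 q_{Sg}\,b(S)\le6b_g\,q_{Sg}\qquad\text{and}\qquad q_{Sg}\,b(S)\le2b(S\cap g).
\]
Set $q_{ig}=q_{Sg}$ for all $i\in S$, and $\mu_g=\sum_Sq_{Sg}$ for all light groups $g$. Property (i) is immediate. Summing the two inequalities over the disjoint chains gives (ii). If $q_{Sg}>0$, then $S$ and $g$ intersect and both have diameter at most $r_S\le a(i)$ for $i\in S$, which gives (iii). By \eqref{eq:chains}, the light groups contribute $3M\sum_Sr_S\le24(Mc(T)+\phi(P'))$ to (iv).
\end{proof}

\section{Selecting Facilities for All Scenarios}\label{sec:selection}
\paragraph{Overview.}
In each scenario, we assign part of the demand to $I$. One linear system then asks for fractional openings of the groups that support the remaining demand of every scenario (Section~\ref{sec:residual}). Since $y_i<\theta$ outside $I$, a solution of this system uses only a small fraction of the capacity of each group. We can therefore afford a rounding that multiplies the load bounds by a constant (Section~\ref{sec:oblivious}). Section~\ref{sec:analysis} puts the pieces together.

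\subsection{Residual Demands}\label{sec:residual}
\paragraph{The partial assignment.}
This step follows \citet{ASS17} and \citet{ZX26}. Fix a scenario and omit the superscript $\omega$. We treat clients and facilities as distinct nodes of a bipartite network. Compute a maximum flow in which client $s$ sends at most $d_s$, facility $i\in I$ receives at most $b_i$, and the arc from $s$ to $i$ has capacity $4X_{is}$. Let $J'$ and $I'$ be the clients and facilities reachable from the source in the residual network. Delete all flow from $J'$ to $I\setminus I'$, and call the remaining assignment $\widetilde X$. The \emph{residual demand} of $s$ is $D_s=d_s-\sum_i\widetilde X_{is}$.

We have $\ell(\widetilde X)\le4\ell(X)$. In the maximum flow, arcs leaving the reachable set are saturated and arcs entering it are empty. This gives three properties.
\begin{enumerate}
\item[(P1)] $D_s=0$ for every $s\notin J'$.
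\item[(P2)] Under $\widetilde X$, every $i\in I'$ receives exactly $b_i$ units, all of them from $J'$.
\item[(P3)] $\sum_{i\in I\setminus I'}X_{it}\le D_t/4$ for every $t\in J'$.
\end{enumerate}

\paragraph{The linear system.}
We introduce nonnegative variables $\mu_g$ for $g\in\G$, shared by all scenarios, with the constraint
\begin{equation}\label{eq:sys-price}
 \sum_g\kappa_g\mu_g\le24N(y,z).
\end{equation}
Each scenario has its own nonnegative variables $x_{gs}$, the amount that client $s$ sends to group $g$, and $u_{ts}$, the amount that $s$ hands over to client $t\in J'$. Their constraints are
\begin{align}
 &\sum_gx_{gs}+\sum_{t\in J'}u_{ts}=D_s &&(s\in V),\label{eq:sys-demand}\\
 &\sum_su_{ts}\le\sum_{i\in I\setminus I'}X_{it} &&(t\in J'),\label{eq:sys-return}\\
 &x_{gs}\le D_s\mu_g &&(g\in\G,\ s\in V),\label{eq:sys-open}\\
 &\sum_sx_{gs}\le6b_g\mu_g,\qquad\sum_sx_{gs}\le2\sum_{i\in g}b_iy_i &&(g\in\G),\label{eq:sys-load}
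\end{align}
and
\begin{equation}\label{eq:sys-cost}
 \sum_{g,s}c(s,p_g)x_{gs}+\sum_{t,s}c(s,t)u_{ts}\le3\ell(X)+3\ell(\widetilde X)+2\sum_sd_sa(s).
\end{equation}

\begin{lemma}\label{lem:system}
In polynomial time, we can either solve the system \eqref{eq:sys-price}--\eqref{eq:sys-cost} or cut off the candidate.
\end{lemma}
\begin{proof}
See Section~\ref{app:system}.
\end{proof}

\subsection{Rounding Without the Demands}\label{sec:oblivious}
Distances to a group are measured to its location. Order the groups by nonincreasing capacity, breaking ties arbitrarily, and write $g'\preceq g$ if $g'$ equals or precedes $g$. We first select \emph{anchors}, so that every ball holding a substantial fractional opening of large groups has a large anchor nearby.

\begin{lemma}[Anchors]\label{lem:anchors}
Given $\F\subseteq\G$, $\mu\in\mathbb{Q}^{\G}_{\ge0}$, and a rational $\eta>0$, we can find in polynomial time a set $\A\subseteq\F$ with $\kappa(\A)\le\frac6\eta\sum_{g\in\F}\kappa_g\mu_g$ and the following property. For all $v\in V$, $R\ge0$, and $g\in\G$, if
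\[
 \mu\bigl(\{g'\in\F:g'\preceq g,\ p_{g'}\in B(v,R)\}\bigr)\ge\eta,
\]
then some $g'\in\A$ satisfies $g'\preceq g$ and $p_{g'}\in B(v,3R)$.
\end{lemma}
\begin{proof}
See Section~\ref{app:anchors}.
\end{proof}

The anchors absorb the errors made when groups of similar capacity are rounded together.

\begin{lemma}[Demand-oblivious rounding]\label{lem:oblivious}
Given rational vectors $\mu\ge0$ and $\nu\in[0,1]^{\G}$, we can find in polynomial time a set $\Sel\subseteq\G$ with
\[
 \kappa(\Sel)\le48\sum_g\kappa_g\mu_g+\sum_g\kappa_g\nu_g
\]
and the following property. Let $\beta>0$, $D\ge0$, and $x\ge0$ satisfy, for all $s$ and $g$,
\[
 \sum_{g'}x_{g's}\ge\frac{D_s}2,\qquad x_{gs}\le D_s\mu_g,\qquad\sum_{s'}x_{gs'}\le\beta b_g\nu_g .
\]
Then all of $D$ can be assigned to $\Sel$ at cost at most $36\sum_{g,s}c(s,p_g)x_{gs}$, with each $g\in\Sel$ receiving at most $64\beta b_g$.
\end{lemma}
\begin{proof}
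Let $\A$ be given by Lemma~\ref{lem:anchors} with $\F=\G$ and $\eta=\frac18$. It costs at most $48\sum_g\kappa_g\mu_g$.

\paragraph{The selection.}
For each group $g$ with $\nu_g>0$, let its \emph{parent} be a nearest anchor $g'\preceq g$, and let $h_g$ be the distance to it. Groups without a parent are ignored. The \emph{class} of $g$ is the integer $j$ with $2^j\le b_g<2^{j+1}$.

For each anchor and each class, sort the groups with that parent and class by nondecreasing $h_g$, and represent them by consecutive intervals of lengths $\nu_g$. As in \citet{ST93}, cut the union of the intervals into \emph{blocks} of length one, of which the last may be shorter. The \emph{representative} of a block of length one is a cheapest group that overlaps it in positive length. Its price is at most the average price on the block, so the representatives cost at most $\sum_g\kappa_g\nu_g$ in total. Let $\Sel$ consist of the anchors and the representatives.

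\paragraph{Filtering an assignment.}
Let $D$ and $x$ be as in the statement. For a client $s$ with $D_s>0$, put $R_s=\frac4{D_s}\sum_gc(s,p_g)x_{gs}$, and let $Z$ be the set of groups located in $B(s,R_s)$. At most $D_s/4$ units of $s$ go outside $Z$, so at least $D_s/4$ go to $Z$. Define
\[
 Z'=\Bigl\{g\in Z:\sum_{g'\in Z,\ g'\preceq g}x_{g's}\ge\frac{D_s}8\Bigr\}.
\]
The set $Z\setminus Z'$ is a prefix of $Z$ that receives less than $D_s/8$ from $s$. Hence $Z'$ receives more than $D_s/8$. Keep only the assignment to $Z'$, and scale it by a factor of at most $8$ so that its total is $D_s$. After this is done for all clients, each group $g$ has load at most $8\beta b_g\nu_g$.

Suppose that $g\in Z'$ receives demand from $s$, so that $\nu_g>0$. Since $x_{g's}\le D_s\mu_{g'}$, the groups $g'\preceq g$ in $Z$ have total $\mu$-value at least $\frac18$. By Lemma~\ref{lem:anchors}, $g$ has a parent and $h_g\le4R_s$.

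\paragraph{Redirecting the load.}
Spread the load of each group uniformly over its interval. A block of class $j$ then carries at most $16\beta2^j$. In each list, send the load of the first block to the parent, and the load of every later block to the representative of the preceding block.

A group overlaps at most two blocks because $\nu_g\le1$. As a representative, $g$ therefore receives at most $32\beta b_g$. An anchor $g$ of class $j_0$ receives at most one first block from each class $j\le j_0$, which amounts to at most $\sum_{j\le j_0}16\beta2^j\le32\beta b_g$. The two roles together give at most $64\beta b_g$.

A unit at $g$ moves either to the parent of $g$ or to a group $g'$ with the same parent and $h_{g'}\le h_g$. It thus moves by at most $2h_g$. Each unit of client $s$ ends within $9R_s$ of $s$, and $\sum_s9R_sD_s\le36\sum_{g,s}c(s,p_g)x_{gs}$.
\end{proof}

\subsection{Cost Analysis and Proof of the Main Theorem}\label{sec:analysis}
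\begin{lemma}[Rounding a candidate]\label{lem:round}
In polynomial time, we can either cut off the candidate or find a solution whose network cost is at most $20608N(y,z)$ and whose assignment cost in each scenario $\omega$ is at most $3609\ell(X^\omega)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:core}, form the groups, and apply Lemma~\ref{lem:system}. Suppose that neither lemma cuts off the candidate, and take the solution of the linear system. Let $\Sel$ be given by Lemma~\ref{lem:oblivious} for $\mu$ and $\nu_g=\min\{1,3\mu_g/\theta\}$. Open $I$ and all members of the groups in $\Sel$, and connect them to $T_0$.

\paragraph{Network cost.}
The facilities of $I$ are at distance zero from $K$. Opening them and buying $T_0$ costs at most $4N(y,z)/\theta=1024N(y,z)$. By \eqref{eq:sys-price}, the selected groups cost at most
\[
 \kappa(\Sel)\le\Bigl(48+\frac3\theta\Bigr)\sum_g\kappa_g\mu_g\le816\cdot24N(y,z)=19584N(y,z).
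\]
The sum is $20608N(y,z)$.

\paragraph{One step of the assignment.}
Fix a scenario and write $\ell=\ell(X)$. By \eqref{eq:core} and $\ell(\widetilde X)\le4\ell$, the right-hand side of \eqref{eq:sys-cost} is at most $25\ell$. Since $y_i<\theta$ outside $I$, \eqref{eq:sys-load} gives
\[
 \sum_sx_{gs}\le\min\{6\mu_g,2\theta\}\,b_g=2\theta b_g\nu_g .
\]
Call a client $s$ with $D_s>0$ \emph{direct} if $\sum_gx_{gs}\ge D_s/2$. Apply Lemma~\ref{lem:oblivious} to the direct clients with $\beta=2\theta$. This assigns all of their residual demand to $\Sel$, with load at most $128\theta b_g=b_g/2$ on each group $g$.

Every other client $s$ with $D_s>0$ has $\sum_tu_{ts}>D_s/2$. Scale its values $u_{ts}$ by less than $2$ so that it hands over all of $D_s$. By \eqref{eq:sys-return} and (P3), each client $t$ then receives at most $D_t/2$. We have obtained a rule that moves all residual demand, either to groups or to clients, at total cost at most $36\cdot25\ell=900\ell$.

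\paragraph{Completing the assignment.}
Apply the rule repeatedly, letting each client forward what it holds in the same proportions. By induction, client $t$ holds at most $2^{-n}D_t$ after $n$ steps. Summing over the steps, all residual demand reaches $\Sel$, each group $g$ receives at most $b_g$, and the total distance traveled is at most $1800\ell$.

Distribute the load of each group among its members in proportion to their capacities. By \eqref{eq:diameter}, a unit that starts at $s$ and ends at $i\in g$ has
\[
 c(s,i)\le c(s,p_g)+a(p_g)\le2c(s,p_g)+a(s).
\]
Hence the residual demand is served at cost at most $3600\ell+5\ell$. The rest is served by $\widetilde X$ at cost at most $4\ell$. The two assignments use disjoint sets of facilities, so all capacities are respected. The algorithm need not carry out the repeated steps: a minimum-cost flow to the open facilities gives an integral assignment of cost at most $3609\ell$.
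\end{proof}

\begin{theorem}\label{thm:main}
The H-ConFL has a deterministic polynomial-time $\Gamma$-approximation with $\Gamma=20608$. The same holds if the sum over scenarios in \eqref{eq:objective} is replaced by a maximum.
\end{theorem}
\begin{proof}
For a budget $C$, let $\Pol_C$ be the set of points of $\Pol$ with $N(y,z)+\sum_\omega w_\omega\ell(X^\omega)\le C$. For the maximum, use instead the constraints $N(y,z)+w_\omega\ell(X^\omega)\le C$, one for each $\omega$. Given a rational point, we check nonnegativity and the budget constraints, and then apply Lemma~\ref{lem:round}. This either separates the point from $\Pol_C$ or yields a solution of cost at most $\Gamma C$. By Lemma~\ref{lem:ellipsoid}, in polynomial time we either find such a solution or learn that $C$ is below the optimum $\OPT$.

There is an integer $L$ of polynomial encoding length such that every solution cost is a multiple of $1/L$. Perform a binary search over these multiples, keeping a lower budget known to be below $\OPT$ and an upper budget $C$ for which a solution of cost at most $\Gamma C$ is known. Start with $-1/L$ and the cost of any solution. When the two budgets are adjacent, the upper one is at most $\OPT$.
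\end{proof}

\begin{remark}
If the backbone must be a closed tour through the root and the open facilities, doubling the tree and taking shortcuts gives a $2\Gamma$-approximation.
\end{remark}

\section{Applications}\label{sec:applications}
For a flow $f$ and an integer $Q\ge1$, let $C_Q(f)=\sum_ec_e\lceil|f_e|/Q\rceil$. We use two results of \citet[Lemmas~6 and~12]{ZX26}.

\begin{lemma}[\citealp{ZX26}]\label{lem:zx}
Consider integer demands and a set $P$ of facilities with integer capacities $b_i$. The following can be done in polynomial time.
\begin{enumerate}
\item[(a)] Given a feasible assignment $X$ to $P$ and a tree $H$ containing $P$ and all clients of positive demand, find a feasible integral flow $f$ from the clients to $P$ with $C_Q(f)\le\ell(X)/Q+c(H)$.
\item[(b)] Given a feasible integral flow $f$, and assuming $b_i\ge Q$ for all $i\in P$, serve the demand by trees of total cost at most $10C_Q(f)$. Each tree is rooted in $P$ and serves at most $Q$ units, and the trees rooted at $i$ serve at most $b_i$ units in total. Identical trees are stored with a multiplicity.
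\end{enumerate}
\end{lemma}

\subsection{Fault-Tolerant Connected Facility Location}
Facilities are uncapacitated, and each client $s$ has a weight $w_s$ and a requirement $k_s\le|U|$. It must be assigned to $k_s$ distinct open facilities and pays $w_s$ times the sum of its distances to them. Opening and backbone costs are as before.

\begin{theorem}
The fault-tolerant ConFL with arbitrary requirements has a polynomial-time $\Gamma$-approximation.
\end{theorem}
\begin{proof}
Give every facility capacity one. For each client $s$, create a scenario of weight $w_s$ whose only demand is $k_s$ units at $s$. The two problems then have the same solutions and costs, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Buy-at-Bulk Connected Facility Location}
There is one demand vector $d$ and a list of cable types. A cable of type $j$ has capacity $Q_j\in\mathbb{N}^+$ and costs $\sigma_j\le M$ per unit of length. Besides choosing $P$ and $T$, a solution installs any number of cables on each edge. The cables must carry a splittable flow of all demand to $P$ in which facility $i$ receives at most $b_i$. The cost is $\phi(P)+Mc(T)$ plus the cost of the cables.

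\begin{theorem}\label{thm:bulk}
The buy-at-bulk ConFL with hard capacities has a randomized polynomial-time $\Gamma'$-approximation for an absolute constant $\Gamma'$.
\end{theorem}
\begin{proof}
Let $(Q,\sigma)$ be a type with the least rate $\delta=\sigma/Q$. For $x>0$, put $\psi(x)=\min_j\sigma_j(1+x/Q_j)$, and let $\psi(0)=0$. A load $x$ can be carried at cost at most $\psi(x)$ per unit of length. Conversely, any set of cables carrying $x$ costs at least $\delta x$. It also costs at least $\psi(x)/2$, as one sees by taking the type of least rate in the set.

\paragraph{Aggregating the demand.}
Consider routing all demand to $o$ when a load $x$ on edge $e$ costs $c_e\min\{\psi(x),M\}$. Following the cables of an optimal solution and then its backbone costs at most $2\OPT$. The cost function is a minimum of fixed-plus-linear functions, so the single-sink algorithm of \citet{GMM09} finds a routing of expected cost at most $2\gamma\OPT$, for an absolute constant $\gamma$. By concavity, we can cancel cycles and assume that the routing uses a tree.

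Loads do not decrease toward $o$. Hence the used edges with $\psi(x)\ge M$ form a subtree $T_1$ containing $o$. Move each unit along its route to the first node of $T_1$, and let $d'$ be the resulting demand vector. The cables for this movement have a cost $C_1$ with $\mathbb{E}[C_1+Mc(T_1)]\le2\gamma\OPT$.

\paragraph{Serving the aggregated demand.}
Consider the H-ConFL instance with the single scenario $d'$ of weight $\delta$. Its optimum is at most $C_1+\OPT$, because each unit can return to its client and then follow the optimal solution. Theorem~\ref{thm:main} gives a solution $(P,T,X)$ of cost $A\le\Gamma(C_1+\OPT)$. Apply Lemma~\ref{lem:zx}(a) with a spanning tree of $T\cup T_1$. This carries $d'$ to $P$ on cables of type $(Q,\sigma)$ at cost at most
\[
 \delta\ell(X)+\sigma\bigl(c(T)+c(T_1)\bigr)\le\delta\ell(X)+Mc(T)+Mc(T_1).
\]
The whole solution costs at most $C_1+Mc(T_1)+2A$. We may take $\Gamma'=2\gamma+2\Gamma(2\gamma+1)$.
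\end{proof}

\subsection{Two-Echelon Location Routing}
The root $o$ is a depot, the facilities are satellites, and there is one demand vector $d$. A large vehicle has capacity $Q_1$, costs $M$ per unit of length, and makes a closed tour from $o$ to supply open satellites. A small vehicle has capacity $Q_2$, costs $1$ per unit of length, and makes a closed tour from an open satellite to supply clients. Fleets are unlimited, and deliveries may be split in both echelons. Satellite $i$ ships what it receives, which must be at most $b_i$. We minimize the opening and travel costs, and we store identical tours with a multiplicity.

\begin{theorem}
If $1\le M\le Q_1/Q_2$ and $b_i\ge Q_2$ for all $i$, then two-echelon location routing has a randomized polynomial-time $(40\Gamma'+1)$-approximation.
\end{theorem}
\begin{proof}
Consider the buy-at-bulk instance with backbone price $M$ and one cable type, of capacity $Q_2$ and price $1$. The large tours of a routing solution contain a backbone, and its small tours provide cables. So Theorem~\ref{thm:bulk} gives $P$, $T$, and cables of cost $C$ with $\mathbb{E}[\phi(P)+Mc(T)+C]\le\Gamma'\OPT$. We may take the flow on these cables to be integral.

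Doubling the trees of Lemma~\ref{lem:zx}(b) gives small tours of total length at most $20C$. Let $q_i$ be the amount shipped by satellite $i$. The distance from a unit to its satellite is at most the cost of its tree, so
\[
 \sum_iq_ic(o,i)\le\sum_sd_sc(o,s)+10Q_2C .
\]
In any solution, a tour delivers only to points within half its length of its start. Together with $M/Q_1\le1/Q_2$, this gives $\frac{2M}{Q_1}\sum_sd_sc(o,s)\le\OPT$.

Tour partitioning \citep{HR85,AG90}, applied to the doubled tree $T$, supplies the satellites by large tours of total length at most $2c(T)+\frac2{Q_1}\sum_iq_ic(o,i)$. These tours cost at most $2Mc(T)+\OPT+20C$. The total cost is thus at most $\phi(P)+2Mc(T)+40C+\OPT$.
\end{proof}

\section{Omitted Proofs}
\subsection{Proof of Lemma~\ref{lem:system}}\label{app:system}
Regard $I$, the distances $a(\cdot)$, the groups, and the objects $\widetilde X,D,I',J'$ of each scenario as constants. Then the system has the form
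\[
 A\xi\le h(y,z,(X^\omega)_\omega),
\]
where $\xi$ collects its variables, $A$ is a fixed matrix, and $h$ is affine. If it is infeasible at the candidate, linear programming gives a vector $\lambda\ge0$ of polynomial size with $\lambda^{\top}A=0$ and $\lambda^{\top}h<0$ at the candidate. The inequality $\lambda^{\top}h\ge0$ holds wherever the system is feasible. It therefore suffices to show that the system is feasible when $h$ is evaluated at any solution.

Fix a solution with open set $P$ and tree $T$. Take $\mu$ and $q$ from Lemma~\ref{lem:groups}; they do not depend on the scenario. Property (iv) is \eqref{eq:sys-price}. Now fix a scenario, and let $X^0$ be its assignment in this solution.

\paragraph{Residual paths.}
View $X^0-\widetilde X$ as a flow between clients and facilities. A positive entry is sent from the client to the facility, and a negative entry in the opposite direction. Client $s$ has net outflow $D_s\ge0$. Decompose the flow into paths and cycles, and keep the paths that start at clients. They carry $D_s$ units from each $s$, end at facilities with positive net inflow, and have total cost at most $\ell(X^0)+\ell(\widetilde X)$.

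By (P2), no facility of $I'$ has positive net inflow. We can thus stop each path at its first facility $i\notin I'$. By (P1) and (P2), all clients on the shortened path lie in $J'$. Its last arc, from some $t\in J'$ to $i$, satisfies $X^0_{it}>\widetilde X_{it}\ge0$. In particular, $i\in P$.

\paragraph{Defining the variables.}
If a path from $s$ stops at a facility of $I\setminus I'$ and its last client is $t$, add its amount to $u_{ts}$. The arc from $t$ to $i$ carries at most $X^0_{it}$, so \eqref{eq:sys-return} holds.

For $i\in P\setminus I$, let $e_{is}$ be the total amount on the paths from $s$ that stop at $i$. Then $\sum_se_{is}\le b_i$ and $\sum_ie_{is}\le D_s$. Set
\[
 x_{gs}=\sum_{i\in P\setminus I}q_{ig}e_{is}.
\]
Since each $q_i$ is a distribution, \eqref{eq:sys-demand} holds. Properties (i) and (ii) of Lemma~\ref{lem:groups} give \eqref{eq:sys-open} and \eqref{eq:sys-load}. By (iii), whenever $q_{ig}>0$,
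\[
 c(s,p_g)\le c(s,i)+2a(i)\le3c(s,i)+2a(s).
\]
The distances $c(s,i)$ and $c(s,t)$ are at most the length of the corresponding path. Summing over the paths and using $D_s\le d_s$ gives \eqref{eq:sys-cost}.\qed

\subsection{Proof of Lemma~\ref{lem:anchors}}\label{app:anchors}
Discard the groups with $\mu_g=0$, and write $W(\F)=\sum_{g\in\F}\kappa_g\mu_g$. The algorithm is recursive and returns $\varnothing$ if $\F=\varnothing$.

\paragraph{One round.}
Call $g\in\F$ \emph{eligible} if the groups $g'\preceq g$ of $\F$ have total $\mu$-value at least $\eta/2$. For eligible $g$, take the smallest ball around $p_g$ in which these groups have total $\mu$-value at least $\eta/2$. Let $\mathcal{N}_g$ be the set of these groups in that ball, and note that $g\in\mathcal{N}_g$.

Put each $g\in\F$ into a set $\A_1$ independently with probability $\min\{1,4\mu_g/\eta\}$. Let $\F'$ consist of the eligible groups $g$ with $\mathcal{N}_g\cap\A_1=\varnothing$. An eligible group belongs to $\F'$ with probability at most $e^{-2}<\frac16$. Hence the inequality
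\begin{equation}\label{eq:anchor-round}
 \kappa(\A_1)+\frac{12}\eta W(\F')\le\frac6\eta W(\F)
\end{equation}
holds for the expectation of its left-hand side. This expectation can be computed exactly after any of the choices have been fixed. The method of conditional expectations therefore finds a set $\A_1$ satisfying \eqref{eq:anchor-round}. Apply the algorithm to $\F'$ with parameter $\eta/2$, obtaining $\A_2$, and return $\A=\A_1\cup\A_2$.

\paragraph{Running time and cost.}
Once $\eta\le4\min_{g\in\F}\mu_g$, every group is chosen with probability one, and $\F'=\varnothing$. So the recursion has polynomial depth. By induction, $\kappa(\A_2)\le\frac{12}\eta W(\F')$, and \eqref{eq:anchor-round} gives the cost bound.

\paragraph{Coverage.}
Let $Z=\{g'\in\F:g'\preceq g,\ p_{g'}\in B(v,R)\}$ satisfy $\mu(Z)\ge\eta$. Let $Z'$ consist of those $g'\in Z$ for which $\mu(\{g''\in Z:g''\preceq g'\})\ge\eta/2$. The set $Z\setminus Z'$ is a prefix of $Z$ with $\mu$-value less than $\eta/2$, so $\mu(Z')\ge\eta/2$.

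Every $g'\in Z'$ is eligible. Since $Z$ has diameter at most $2R$, all members of $\mathcal{N}_{g'}$ lie within $2R$ of $p_{g'}$, and hence in $B(v,3R)$. They also equal or precede $g$. If one of these sets $\mathcal{N}_{g'}$ meets $\A_1$, we have the required anchor. Otherwise $Z'\subseteq\F'$, and by induction $\A_2$ contains the required anchor for the same $v$, $R$, and $g$.\qed

\end{document}
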